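# A short proof of Avdek's ribbon move theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avdek proved that two contact (±1)-surgery diagrams of the same contact 3-manifold are related by Legendrian isotopies and ribbon moves. We give a short proof. A diagram is determined, up to these moves, by a pair of open books with diffeomorphic pages, and we show that the two open books can be stabilized independently. The proof uses no conversion algorithms, front projections or handle slides. It needs Giroux's stabilization theorem only for the standard 3-sphere.

## 1. Introduction

Contact structures are positive and cooriented, and diffeomorphisms and contactomorphisms preserve orientations and coorientations. We write $S^3$ for the standard contact sphere. A *surgery link* $L\subset M$ is a Legendrian link with a coefficient $\pm1$ on each component, and $M_L$ is the result of contact surgery on it. The right-handed Dehn twist about a curve $c$ is $\tau_c$.

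We recall the moves from [A, §§2.3, 6.1]. A *ribbon* of a Legendrian graph $G\subset S^3$ is a compact oriented surface $R\supset G$ with two properties. It is positively transverse to a Reeb field, and its characteristic foliation flows out through $\partial R$ and contracts $R$ onto $G$ in backward time. The Reeb flow gives a thickening $R\times I$ with contact form $dt+\lambda$, where $\lambda$ is a 1-form on $R$.

A surgery link $L=L_1\cup\dots\cup L_k$ is *stacked* in $R\times I$ if its components are Legendrian realizations of curves $c_1,\dots,c_k\subset R$ on successive levels. That is, $L_i$ projects to $c_i$ and lies on a perturbed level $\{t=f_i\}$, where the functions $f_1<\dots<f_k$ are constant near $\partial R$. If $L_i$ has coefficient $\delta_i$, the mapping class of $L$ is $\tau_{c_k}^{-\delta_k}\cdots\tau_{c_1}^{-\delta_1}$. A *ribbon move* replaces a stacked sublink by another with the same mapping class, the rest of the link lying outside $R\times I$.

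**Theorem** (Avdek [A, Theorem 1.10]). *If $X,Y\subset S^3$ are surgery links and $S^3_X$ is contactomorphic to $S^3_Y$, then $X$ and $Y$ are related by Legendrian isotopies and ribbon moves.*

**Previous work.** Ding and Geiges [DG2] showed that every closed connected contact 3-manifold has a surgery diagram. The Theorem is the corresponding uniqueness statement.

Avdek's proof applies Giroux's stabilization theorem to the arbitrary manifold $S^3_X$, and then reproduces the stabilizations inside the two diagrams. For this it uses his two algorithms for converting between diagrams and open books, a computation of the resulting monodromy, and a stabilization move built from a cancelling pair and a handle slide. It also needs an induction to choose a suitable embedding of the stabilized page.

Kegel, Stenhede and Vértesi [KSV] build on this approach, with Avdek's algorithm and stabilization move among their ingredients. They combine it with Gervais's presentation of the mapping class group to obtain a complete list of explicit moves on fronts. I know of no other approach to the Theorem.

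**What is new.** The statement is Avdek's. The proof differs in two ways.

1. Stabilizations are never reproduced in a diagram. The open books of the sphere and of the surgered manifold can be stabilized along *unrelated* arcs (Proposition 4), essentially because of the classification of surfaces. This replaces all the constructions listed above.
2. By starting from the dual links, we need the stabilization theorem only for $S^3$. This case is covered by the tight case [LV1], so the general theorem [Gi, BHH, LV2] is not needed.

Each ribbon move we use has the whole link stacked over the ribbon. We keep one idea of Avdek's, which is to conjugate a monodromy by carrying curves once around the open book [A, §6.3]. No result of [A] is assumed.

Section 3 contains the argument. Section 2 states the standard facts it uses, and Section 4 verifies those that we need in a specific form.

## 2. Standard facts

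An *open book* $(\Sigma,\varphi)$ consists of a compact connected oriented surface with nonempty boundary and a class $\varphi\in\operatorname{Mod}(\Sigma)$, the mapping class group relative to the boundary. An *isomorphism* of open books is a diffeomorphism of pages that conjugates the monodromies. It may permute boundary components.

The manifold $M(\Sigma,\varphi)$ is obtained from $\Sigma\times[0,1]$ by identifying $(x,1)$ with $(\varphi(x),0)$ and collapsing $\{x\}\times[0,1]$ for each $x\in\partial\Sigma$. We call the second coordinate $\theta$ the *height*. A contact form $\alpha$ is *adapted* if $\alpha>0$ on the binding and $d\alpha>0$ on the open pages. The open book then *supports* $\ker\alpha$.

A *stabilization* of $(\Sigma,\varphi)$ is an open book $(\Sigma\cup H,\tau_a\varphi)$, where $H$ is a 1-handle and the simple closed curve $a$ is the union of the core of $H$ and an arc in $\Sigma$. Using $\varphi\tau_a$ instead gives an isomorphic open book. Stabilization preserves the supported contact manifold [Gi, Et].

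We quote four theorems.

* **(Q1)** Every Legendrian link in a closed connected contact 3-manifold lies on a page of a supporting open book [Gi; Et, §4].
* **(Q2)** Any two open books supporting $S^3$ have isomorphic iterated stabilizations [Gi; LV1; LV3].
* **(Q3)** Two tight contact structures on a 3-ball that agree near the boundary are isotopic relative to the boundary [El, Theorem 2.1.3]. Hence a contact embedding into $S^3$ of a smooth closed ball $B\subset S^3$ extends to a contactomorphism. By the contact disc theorem [Ge, §2.6], it therefore carries each Legendrian link in $B$ to a Legendrian isotopic link.
* **(Q4)** If $\Sigma$ has genus at least 2, then $\operatorname{Mod}(\Sigma)$ is generated by twists about nonseparating curves [FM, §4.4].

A *word* is a formal product $w=\tau_{c_k}^{e_k}\cdots\tau_{c_1}^{e_1}$, where $e_i=\pm1$ and the $c_i$ are homologically nontrivial simple closed curves in $\Sigma$, taken up to isotopy. Its value in $\operatorname{Mod}(\Sigma)$ is $[w]$. For a diffeomorphism $f$, the word $f(w)$ is obtained by replacing each $c_i$ by $f(c_i)$. Thus $[f(w)]=f[w]f^{-1}$.

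A surgery link in $(M,\xi)$ has *type* $(\varphi,w)$ if $M$ can be identified with $M(\Sigma,\varphi)$ so that $\xi$ has an adapted form and the components are
$$c_i\times\{\theta_i\}\ \text{ with coefficient } -e_i,\qquad 0<\theta_1\le\dots\le\theta_k<1 .$$

**Lemma 1.** *Let $(\Sigma,\varphi)$ support $S^3$. The following hold up to Legendrian isotopy.*

* **(a)** *For each word $w$ there is a unique surgery link $L(\varphi,w)\subset S^3$ of type $(\varphi,w)$.*
* **(b)** *$L(\varphi,vw)=L(\varphi,w\,\varphi(v))$ for all words $v,w$.*
* **(c)** *$L(\tau_a\varphi,w)=L(\varphi,w)$ for every stabilization $(\Sigma\cup H,\tau_a\varphi)$.*
* **(d)** *If $[w]=[w']$, then $L(\varphi,w)$ and $L(\varphi,w')$ differ by one ribbon move.*

Contact surgery replaces a standard neighbourhood of each component of $L$ by a standard neighbourhood of a new Legendrian knot. The new knots, with the opposite coefficients, form the *dual link* $L^*\subset M_L$. Surgery on $L^*$ undoes the replacement, so it returns $M$ with dual link $L$ (see [DG1]).

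**Lemma 2.** *If $L\subset M$ has type $(\psi,v)$ and lies on a single page, then $L^*\subset M_L$ has type $(\psi[v],v^{-1})$.*

This is the usual correspondence between surgeries and Dehn twists [Ga; Et, Theorem 5.7], with the position of the dual link recorded.

## 3. Proof of the Theorem

Call two surgery links in $S^3$ *equivalent* if they are related by Legendrian isotopies and ribbon moves. Let $\Sigma$ have genus at least 2, let $(\Sigma,\varphi)$ support $S^3$, and let $\psi\in\operatorname{Mod}(\Sigma)$ be arbitrary. Define
$$F(\varphi,\psi)=\text{the equivalence class of }L(\varphi,w),\quad\text{where }\varphi[w]=\psi .$$
Such a word exists by (Q4), and its choice is irrelevant by Lemma 1(d). By Lemma 1(c), stabilizing both open books along the same curve changes nothing:
$$F(\tau_a\varphi,\tau_a\psi)=F(\varphi,\psi).\tag{1}$$

We first show that it does not matter how the two pages are identified.

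**Proposition 3.** *$F(\varphi,\psi)$ depends only on the separate isomorphism classes of $O=(\Sigma,\varphi)$ and $P=(\Sigma,\psi)$.*

*Proof.* By definition, $F$ is unchanged when $\varphi$ and $\psi$ are transported by the same diffeomorphism. So it suffices to prove, for every diffeomorphism $f$ of $\Sigma$, that
$$F(\varphi,f\psi f^{-1})=F(\varphi,\psi)\quad\text{for all }\psi.\tag{2}$$
The diffeomorphisms satisfying (2) form a group.

Suppose that $f$ preserves each boundary component. After an isotopy in a collar, $f=[v]$ for a word $v$. If $\psi=\varphi[w]$, then $f\psi f^{-1}=\varphi\,[\varphi^{-1}(v)\,w\,v^{-1}]$. By Lemma 1(b),
$$L\big(\varphi,\ \varphi^{-1}(v)\,w\,v^{-1}\big)=L\big(\varphi,\ w\,v^{-1}v\big).$$
The right side represents $F(\varphi,\psi)$, so (2) holds.

It remains to realize each transposition of boundary components by some $f$ satisfying (2). Join the two components by an arc $\gamma$, and let $f$ be the half twist that exchanges them and reverses $\gamma$. Attach a handle $H$ at the ends of $\gamma$, and let $a$ be the union of $\gamma$ and the core. A half turn of $H$ extends $f$ to a diffeomorphism $\hat f$ that preserves $a$ and each boundary component of $\Sigma\cup H$. By (1) and the case already proved,
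$$F(\varphi,f\psi f^{-1})=F(\tau_a\varphi,\ \hat f\,\tau_a\psi\,\hat f^{-1})=F(\tau_a\varphi,\tau_a\psi)=F(\varphi,\psi).\qquad\square$$

We may now write $F(O,P)$ whenever $O$ supports $S^3$ and the pages of $O$ and $P$ are diffeomorphic and of genus at least 2.

**Proposition 4 (independent stabilization).** *If $O^+$ and $P^+$ are any stabilizations of $O$ and $P$ with diffeomorphic pages, then $F(O^+,P^+)=F(O,P)$.*

*Proof.* Counting boundary components shows that either both new handles join different boundary components, or neither does. By Proposition 3 we may identify the pages of $O$ and $P$ so that the two handles coincide. Thus $O^+=(\Sigma\cup H,\tau_a\varphi)$ and $P^+=(\Sigma\cup H,\tau_b\psi)$.

*Case 1: $H$ joins different boundary components.* The arcs $a\cap\Sigma$ and $b\cap\Sigma$ have the same endpoints, and neither separates $\Sigma$. Cut along each and apply the classification of surfaces. This gives $h\in\operatorname{Mod}(\Sigma)$ with $h(b)=a$, so $h\,\tau_b\psi\,h^{-1}=\tau_a\,h\psi h^{-1}$. By (2) and (1),
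$$F(\tau_a\varphi,\tau_b\psi)=F(\tau_a\varphi,\tau_a\,h\psi h^{-1})=F(\varphi,h\psi h^{-1})=F(\varphi,\psi).$$

*Case 2: both feet of $H$ lie on one boundary component.* Attach a second handle $H'$ to that component, with feet alternating with those of $H$. Choose any stabilizing curve $c\subset\Sigma\cup H'$ for it. Now $H$ joins different boundary components of $\Sigma\cup H'$, so
$$F(\tau_a\varphi,\tau_b\psi)=F(\tau_a\varphi\tau_c,\tau_b\psi\tau_c)=F(\varphi\tau_c,\psi\tau_c)=F(\varphi,\psi).$$
The middle equality is Case 1. The outer ones follow from (1) and Proposition 3. $\square$

*Proof of the Theorem.* Identify $S^3_X$ and $S^3_Y$ with one contact manifold $M$, and make the dual links $X^*,Y^*\subset M$ disjoint by a small Legendrian isotopy. By (Q1), $X^*\cup Y^*$ lies on a page of an open book $P=(\Sigma,\psi)$ supporting $M$.

Apply Lemma 2 to $X^*$ and to $Y^*$ separately. We obtain open books $O=(\Sigma,\varphi)$ and $O'=(\Sigma,\varphi')$ supporting $S^3$, and words $w,w'$, such that
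$$X=L(\varphi,w),\qquad Y=L(\varphi',w'),\qquad \varphi[w]=\psi=\varphi'[w'].$$
By Lemma 1(c), these equations persist when $O$, $O'$ and $P$ are all stabilized along the same curve. So we may assume that $\Sigma$ has connected boundary and genus $g\ge2$. Then $X\in F(O,P)$ and $Y\in F(O',P)$.

Let $\mathbb A$ be the open book with annular page and monodromy one right-handed twist. Let $\mathbb T$ be a stabilization of $\mathbb A$ whose page is a one-holed torus. Fix a sequence of disjoint intervals in $\partial\Sigma$. Define $P_{k,l}$ as the boundary connected sum of $P$ with copies of $\mathbb T$ along the first $k$ intervals and copies of $\mathbb A$ along the next $l$. Its page has genus $g+k$ and $l+1$ boundary components.

A stabilization of such a page changes $(k,l)$ to $(k,l+1)$ or, if $l\ge1$, to $(k+1,l-1)$. Both changes can be made within our family. Indeed, $P_{k,l+1}$ is the stabilization of $P_{k,l}$ that adds a copy of $\mathbb A$, and $P_{k+1,l-1}$ is the stabilization that turns the first $\mathbb A$ into $\mathbb T$.

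By (Q2), $O$ and $O'$ have a common iterated stabilization $O''$. Say its page has genus $g+k$ and $l+1$ boundary components. Follow each of the two sequences of stabilizations within the family, starting from $P_{0,0}=P$, and apply Proposition 4 at each step. This gives
$$F(O,P)=F(O'',P_{k,l})=F(O',P).$$
Hence $X$ and $Y$ are equivalent. $\blacksquare$

## 4. Verification of Lemmas 1 and 2

Both lemmas can be read off from the Thurston–Winkelnkemper construction [TW]. For a single knot, uniqueness as in Lemma 1(a) is also proved in [St].

### The model

Let $(\Sigma,\varphi)$ be any open book. Give $\Sigma$ the Liouville form $\lambda$ of a disc with Weinstein 1-handles attached. Its Liouville flow contracts $\Sigma$ onto a graph $G$ in backward time.

Choose a collar $0\le s\le\delta$ of $\partial\Sigma$ on which $\lambda=e^{-s}dq$, thin enough to miss all the curves and supports of diffeomorphisms under discussion. Let $u$ be a smooth function on $\Sigma$ that equals $s$ near $\partial\Sigma$, is a nondecreasing function of $s$ on the collar, and equals 1 elsewhere.

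Call a 1-form on $\Sigma$ *admissible* if it equals $\lambda$ near the collar and its differential is positive. Admissible forms form a convex set.

Suppose that some disjoint curves cut $\Sigma$ into pieces that all meet $\partial\Sigma$. Then there is an admissible form equal to $p\,dq$ on a thin annulus around each curve $\{p=0\}$. Indeed, once the form is prescribed on the annuli and the collar, each remaining piece has positive boundary integral, so the form extends over it with positive differential. The hypothesis holds for a single homologically nontrivial curve. By Stokes' theorem, it also holds for any link on a page that is Legendrian for an adapted form.

Now take a link $\bigcup c_i\times\{\theta_i\}$ satisfying this hypothesis on each page. Choose a path $\lambda_\theta$ of admissible forms that equals $\lambda$ near $0$ and $\varphi^*\lambda$ near $1$. Near each $\theta_i$, take it constant and of the kind just constructed. For a constant $K$, put
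$$\alpha=\lambda_\theta+Ku\,d\theta,\qquad\text{so that}\qquad
\alpha\wedge d\alpha=d\theta\wedge\big(K(u\,d\lambda_\theta+\lambda_\theta\wedge du)-\lambda_\theta\wedge\dot\lambda_\theta\big).$$
Near the binding, with radial coordinate $r=\sqrt s$, we have $\alpha=e^{-r^2}dq+Kr^2d\theta$. For large $K$, the form $\alpha$ is an adapted contact form for which the link is Legendrian. We call it a *model*.

We can *insert a twist* in a model. Suppose that $\lambda_\theta=\lambda'$ on an interval $J$, and that $\tau$ is a twist supported in an annulus $A$. Cut along a page with height in $J$ and reglue by $\tau$. Just below the cut, let $\lambda_\theta$ run along the segment from $\lambda'$ to $\tau^*\lambda'$. For large $K$ this gives an adapted form on the new open book, equal to the old form outside $A\times J$.

### Proof of Lemma 1

**(a)** A model with distinct heights gives existence.

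For uniqueness, let $\alpha_0,\alpha_1$ be adapted forms on one open book. Let $L$ be a link with components on pages that is Legendrian for both. We use Giroux's interpolation [Gi].

Let $\nu=\chi(r)\,d\theta$, where $\chi$ is nondecreasing, equals $r^2$ near the binding, and is constant outside a thin tube around it. For every convex combination $\alpha$ of $\alpha_0$ and $\alpha_1$,
$$(\alpha+C\nu)\wedge d(\alpha+C\nu)=\alpha\wedge d\alpha+C(\nu\wedge d\alpha+\alpha\wedge d\nu),$$
and the last bracket is positive everywhere. So for large $C$, the polygonal path through $\alpha_0$, $\alpha_0+C\nu$, $\alpha_1+C\nu$, $\alpha_1$ consists of contact forms $\beta_t$. All of them vanish on $TL$.

The vector field $W_t\in\ker\beta_t$ of Gray's theorem then satisfies $d\beta_t(W_t,TL)=-\dot\beta_t(TL)=0$, so it is tangent to $L$. The two contact structures are therefore isotopic by an isotopy preserving $L$. This argument works in any manifold.

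We may thus assume that the form is a model. There, components of equal height can be moved to distinct heights by Legendrian isotopy, because $\lambda_\theta$ is constant near each $\theta_i$. The remaining choices are the representatives of $\varphi$ and the $c_i$, the ordered heights, $u$, $\lambda_\theta$ and $K$. By isotopy extension and convexity, any two sets of choices are joined by a path. Gray's theorem and (Q3) now give uniqueness.

**(b)** Move the origin of $\theta$ to a height between the curves of $w$ and those of $v$. By the identification $(x,1)\sim(\varphi(x),0)$, the same link now has type $(\varphi,w\,\varphi(v))$.

**(c)** Let $N_0\subset\Sigma$ consist of two small half-discs around the feet of $H$, missing the curves of $w$ and the support of $\varphi$. Let $N\subset\Sigma$ be a strip around the arc $a\cap\Sigma$.

Take a model for $(\varphi,w)$, and extend $\lambda$ and all the $\lambda_\theta$ over $H$ as a Weinstein handle. With thin collars, the functions $u$ for $\Sigma$ and $\Sigma\cup H$ can be taken to agree on $\Sigma\setminus N_0$. Insert $\tau_a$, supported in $N\cup H$, over an interval $J$ just above height $0$. Read from the cut, the result is an open book with monodromy $\tau_a\varphi$, and the link has type $(\tau_a\varphi,w)$.

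Use the same large $K$ in both models. They then agree on the complement in $M(\Sigma,\varphi)$ of the image of
$$(N_0\times[0,1])\cup(N\times J).$$
This image consists of two balls centred on the binding and joined by a tube, so it is a ball. It misses the link. The complement of a slightly larger open ball is therefore a smooth closed ball in $M(\Sigma,\varphi)=S^3$, with a contact embedding into $M(\Sigma\cup H,\tau_a\varphi)=S^3$ that carries $L(\varphi,w)$ to $L(\tau_a\varphi,w)$. Apply (Q3).

**(d)** Take a model for the word $w'w$ with distinct heights in $(0,\frac12)$. It contains both $L(\varphi,w)$ and $L(\varphi,w')$. Let $R$ be $\Sigma$ minus the open collar. Then $R\times\{0\}$ is a ribbon of the Legendrian graph $G\times\{0\}$.

On $R\times[0,1]$ the Reeb field is
$$\frac{\partial_\theta+V_\theta}{K+\lambda_\theta(V_\theta)},\qquad\text{where }\ \iota_{V_\theta}d\lambda_\theta=-\dot\lambda_\theta .$$
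The field $V_\theta$ is independent of $K$ and vanishes near $\partial R$. An orbit starting on $R\times\{0\}$ thus reaches height $\theta$ at time $K\theta+O(1)$. For large $K$, flowing for times in $I=[0,2K/3]$ gives an embedded thickening $R\times I$ containing both links.

In this thickening the surfaces $R\times\{\theta_i\}$ are successive graphs, constant near $\partial R$. The component $c_i\times\{\theta_i\}$ projects to a curve isotopic to $c_i$. So both links are stacked, and their mapping classes are $[w]$ and $[w']$, which are equal. $\square$

### Proof of Lemma 2

By the interpolation in (a), we may use a model. Let $\theta_0$ be the height of $L$. For $\theta$ in an interval $J$ around $\theta_0$, we have $\lambda_\theta=p\,dq$ on an annulus $A$ around each curve $c$ of $v$. Insert the corresponding twist of $v$, in the form $(q,p)\mapsto(q+f(p),p)$, just above $\theta_0$. The monodromy becomes $\psi[v]$, and nothing changes outside the solid tori $A\times J$.

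The Reeb flow preserves $p$ in these solid tori, both before and after the insertion. It identifies each of them with a region $\{0\le t\le T(p)\}$ in $(A\times\mathbb R,\ dt+p\,dq)$. After rounding corners, this is a standard neighbourhood of the Legendrian knot $c\times\{\theta_0\}$, whose contact framing is the page framing.

Inserting $\tau_c^{e}$ changes the meridian by $-e$ page-framed longitudes. So the insertion is contact $(-e)$-surgery, and the core of the new solid torus is again $c\times\{\theta_0\}$. The dual coefficients are opposite, so $L^*$ has type $(\psi[v],v^{-1})$. $\square$

### Vertical thickenings

Avdek draws his thickenings thin and in the $z$-direction of $(\mathbb R^3,\ dz-y\,dx)$. We check that the move in Lemma 1(d) can be put in this form by Legendrian isotopy.

Let $\Phi^\sigma$ be the Liouville flow of $\lambda$. The contact embeddings $(x,t)\mapsto(\Phi^{-\sigma}(x),e^{-\sigma}t)$ shrink the thickening, with both links stacked in it, into any neighbourhood of $G$. Each component then lies as close as we like to a level, and translation in $t$ separates these levels. It therefore suffices to find a contact isotopy carrying $\alpha_0=dt+\lambda$ to $\alpha_1=dz-y\,dx$ near $G$.

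Let $\alpha_s$ be the linear path between these forms. Write $\dot\alpha_s=\mu_s\alpha_s$, and let $\rho_s$ be the Reeb field of $\alpha_s$. The ribbon is tangent to the contact plane at the vertex of $G$. Turning its bands about the edges until they are nearly tangent to the contact planes gives a surface $R'\supset G$ transverse to every $\rho_s$ near $G$.

Near $G$, solve $dh_s(\rho_s)=-\mu_s$ with $h_s|_{R'}=0$. The contact vector field $W_s$ with $\alpha_s(W_s)=h_s$ satisfies $\mathcal L_{W_s}\alpha_s=-\dot\alpha_s$. Since $h_s|_{R'}=0$, it is tangent to the edges of $G$ and vanishes at the vertex. Cut off $h_s$ away from $G$. The resulting flow is the required isotopy.
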